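\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dPV}{${\rm dP}_{\rm V}$}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Discrete Painlev\'e equations from a tridiagonal operator]
{Discrete Painlev\'e equations for a class of $U(N)$ averages
from a tridiagonal differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Witte proved that the reflection coefficients of the generalised
Jacobi weight with two singular points on the unit circle satisfy two forms of
the discrete fifth Painlev\'e equation \dPV. We give a short, self-contained
proof of their theorem, for the full range of parameters. One integration by
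parts shows that a fixed first order differential operator is tridiagonal in
the basis of bi-orthogonal polynomials. Comparing three coefficients gives the
additive half of \dPV, and the vanishing of a $2\times2$ determinant gives the
multiplicative half. No functions of the second kind, Riemann--Hilbert problem
or deformation theory are needed. The recurrences of Adler and van Moerbeke
follow along the way. We illustrate the result with the gap probabilities of
the circular unitary ensemble and the diagonal correlations of the Ising model.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FW} Forrester and Witte studied the dependence on $N$ of the unitary
group average
\begin{equation}\label{avg}
  I_N=\Big\langle\prod_{l=1}^N w(z_l)\Big\rangle_{U(N)}
     =\det[w_{j-k}]_{0\le j,k\le N-1},\qquad
  w_k=\int_{|z|=1}\frac{dz}{2\pi iz}\,w(z)z^{-k},
\end{equation}
for the weight
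\begin{equation}\label{wgt}
  w(z)=t^{-\mu}z^{-\mu-\omega}(1+z)^{2\omega_1}(1+tz)^{2\mu}
  \begin{cases}
    1, & \theta\in(-\pi,\pi-\phi),\\
    1-\xi, & \theta\in(\pi-\phi,\pi).
  \end{cases}
\end{equation}
Here $z=e^{i\theta}$, $t=e^{i\phi}$, $\omega=\omega_1+i\omega_2$ and
$\bar\omega=\omega_1-i\omega_2$. The parameters $\mu,\omega_1,\omega_2,\xi$ are
complex, and a bar does not in general mean complex conjugation. The moments
$w_k$ converge for $\Re\mu,\Re\omega_1>-\frac12$. For other parameters, and for
$t$ off the unit circle, they are defined by analytic continuation. The average
\eqref{avg} is a $\tau$-function of the sixth Painlev\'e system \cite{FWtau}.
Among its special cases are the generating function for gap probabilities in
the circular unitary ensemble and the diagonal correlation of the square
lattice Ising model.

The main theorem of \cite{FW}, Proposition 3.4 there, constructs from the
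bi-orthogonal polynomials of \eqref{wgt} two explicit solutions of the discrete
fifth Painlev\'e equation \dPV,
\begin{equation}\label{dPV}
\begin{split}
  g_{n+1}g_n&=t\,\frac{(f_n+1-\alpha_2)(f_n+1-\alpha_0-\alpha_2)}
                     {f_n(f_n+\alpha_3)},\\
  f_n+f_{n-1}&=-\alpha_3+\frac{\alpha_1}{g_n-1}+\frac{\alpha_4t}{g_n-t},
\end{split}
\end{equation}
in which $\alpha_1$, $-\alpha_2$ and $\alpha_4$ increase by one at each step.
Our purpose is to give a simpler proof. The theorem appears below as
Proposition~\ref{main}, with both systems, their changes of variables and their
initial conditions.

The original proof rests on the general theory of \cite{FWbi}. That theory
adjoins functions of the second kind to the polynomials and forms a matrix
differential system. It then supplies expansions of four coefficient functions
at $0$ and $\infty$, together with bilinear identities for their values at the
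singular points. Witte \cite{Wi} extended this approach to any number of
singularities. Other routes from such averages to \dPV{} go through discrete
Riemann--Hilbert problems, as in the work of Borodin \cite{Bo} on a subfamily
of \eqref{wgt}, or through B\"acklund transformations \cite{FWdp}. For $\xi=0$,
Adler and van Moerbeke \cite{AvM} obtained recurrences of higher order from the
Toeplitz lattice and Virasoro constraints. The Pad\'e method \cite{Ya,Na} is a
further source of determinantal solutions of Painlev\'e equations, and it too
works with a second, non-polynomial, solution of the linear problem.

The proof given here involves the polynomials only. The operator
\[
  L=(1+z)(1+tz)\frac{d}{dz}+(1+\mu+\bar\omega)tz
\]
raises the degree of a polynomial in $z$ by at most one, and its adjoint does
the same for polynomials in $1/z$. Hence $L$ is tridiagonal in the
bi-orthogonal basis. Its diagonal entry can be read off in three ways, and this
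gives the second equation of \eqref{dPV}. At $z=-1$ and $z=-1/t$ the derivative
drops out of $L$, so the values of the polynomials there obey a three-term
recurrence in addition to the usual one. The consistency of the two recurrences
gives the first equation of \eqref{dPV}.

Several of the ingredients have a history. The use of integration by parts to
find equations for recurrence coefficients is Freud's method \cite{Fr}, and
\cite{FW} points out that two of its intermediate identities can be reached in
this way. Lemma~\ref{tri} is a form of structure relation. Such relations for
weights on the circle were given by Magnus \cite{Ma}, by Ismail and Witte
\cite{IW}, and more recently by Bracciali, Rampazzi and Silva Ribeiro
\cite{BRS1,BRS2}, who also deduce nonlinear difference equations for the
reflection coefficients. On the real line, a first order operator which is
tridiagonal because of its adjoint is used for the classical weights in
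\cite{AFNM}. The last step of our proof, taking the quotient of two identities
attached to the singular points, is that of \cite{FW}. Our contribution is the
short path from the tridiagonal form to those identities and to the additive
equation.

Section 2 proves the few general facts about bi-orthogonal polynomials that we
need. Section 3 contains the proof of the theorem, and also recovers the
coupled recurrences of Adler and van Moerbeke type. Section 4 writes out two
examples. The comparison with Okamoto's Hamiltonian variables in
\cite[Section 4]{FW} is a separate result, which we neither use nor reprove.

\section{Bi-orthogonal Polynomials on the Unit Circle}

In this section $\{w_k\}_{k\in\ZZ}$ is any sequence whose Toeplitz determinants
$I_n$ are all non-zero, with $I_0=1$. This is the condition for the
bi-orthogonal system to exist, and it is assumed throughout the paper. Define a
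bilinear form on Laurent polynomials by $(z^j,z^{-k})=w_{k-j}$. It depends only
on the product of its arguments, and for an integrable weight it is
$(p,q)=\int pq\,w\,dz/(2\pi iz)$.

As $I_n\ne0$, there are unique polynomials in $z$ and in $1/z$,
\[
  P_n=z^n+\lambda_nz^{n-1}+\dots+r_n,\qquad
  Q_n=z^{-n}+\bar\lambda_nz^{1-n}+\dots+\bar r_n,
\]
such that $(P_n,z^{-k})=(z^k,Q_n)=0$ for $0\le k<n$. By Cramer's rule
\[
  (P_m,Q_n)=h_n\delta_{m,n},\qquad h_n=I_{n+1}/I_n\ne0 .
\]
The numbers $r_n,\bar r_n$ are the reflection coefficients, the first being
$r_1=-w_{-1}/w_0$ and $\bar r_1=-w_1/w_0$. In the notation of \cite{FW},
$P_n=\phi_n(z)/\kappa_n$, $Q_n=\bar\phi_n(1/z)/\kappa_n$ and
$\lambda_n=l_n/\kappa_n$. We put
\[
  v_n=1-r_n\bar r_n .
\]
Thus $r_0=\bar r_0=1$ and $\lambda_0=\bar\lambda_0=v_0=0$. We take
$P_{-1},Q_{-1},r_{-1},\bar r_{-1}$ to be zero. The next lemma is classical
\cite{Sz,Ba}.

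\begin{lemma}\label{szego}
For $n\ge0$ we have $h_{n+1}=v_{n+1}h_n$ and
\begin{gather}
  \lambda_{n+1}-\lambda_n=r_{n+1}\bar r_n,\qquad
  \bar\lambda_{n+1}-\bar\lambda_n=\bar r_{n+1}r_n,\label{lam}\\
  P_n'(0)=v_nr_{n-1}+r_n\bar\lambda_n,\label{der0}\\
  r_nP_{n+1}-(r_{n+1}+r_nz)P_n+r_{n+1}v_nzP_{n-1}=0.\label{ttr}
\end{gather}
If $n\ge1$ and $r_n\neq0$, then $P_n$ and $P_{n-1}$ have no common zero.
\end{lemma}

\begin{proof}
We start from the Szeg\H o recurrences
\begin{equation}\label{fwd}
  P_{n+1}=zP_n+r_{n+1}z^nQ_n,\qquad
  Q_{n+1}=z^{-1}Q_n+\bar r_{n+1}z^{-n}P_n .
\end{equation}
The two sides of the first differ by a combination of $z,\dots,z^n$ which is
orthogonal to $z^{-1},\dots,z^{-n}$, and this is zero because $I_n\ne0$. The
second is proved in the same way. The coefficients of $z^n$ and $z^{-n}$ in
\eqref{fwd} give \eqref{lam}. Lowering the index in \eqref{fwd} and eliminating
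$Q_{n-1}$ gives
\begin{equation}\label{bwd}
  P_n=v_nzP_{n-1}+r_nz^nQ_n ,
\end{equation}
which is also true for $n=0$. The coefficient of $z$ here is \eqref{der0}, and
pairing with $z^{-n}$ gives $h_n=v_nh_{n-1}$ for $n\ge1$. Eliminating $Q_n$
between \eqref{bwd} and the first of \eqref{fwd} gives \eqref{ttr}.

If $r_n\ne0$, a common zero of $P_n$ and $P_{n-1}$ is non-zero, and by
\eqref{fwd} it is also a zero of $Q_{n-1}$. But \eqref{fwd} takes the pair
$P_k,Q_k$ to the pair $P_{k+1},Q_{k+1}$ by a matrix of determinant
$v_{k+1}=h_{k+1}/h_k\ne0$. The point would therefore be a zero of $P_0=1$.
\end{proof}

\section{The Tridiagonal Operator and \dPV}

\subsection{A pair of adjoint operators}

We return to the weight \eqref{wgt}, with $t\ne0,1$, and abbreviate
\[
  a=\mu+\omega,\qquad b=\mu+\bar\omega,\qquad \sigma(z)=(1+z)(1+tz).
\]
We also need the constant
\begin{equation}\label{gam}
  \gamma=a-bt+2\omega_1(t-1)=at-b-2\mu(t-1),
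\end{equation}
whose two forms agree because $a+b=2\mu+2\omega_1$. The operators
\[
  L=\sigma\frac{d}{dz}+(b+1)tz,\qquad
  M=-\sigma\frac{d}{dz}+\frac{a+1}{z}+\gamma
\]
act on monomials by
\begin{equation}\label{mono}
\begin{split}
  Lz^k&=(k+1+b)t\,z^{k+1}+k(1+t)z^k+kz^{k-1},\\
  Mz^{-k}&=(k+1+a)z^{-k-1}+[k(1+t)+\gamma]z^{-k}+kt\,z^{1-k}.
\end{split}
\end{equation}
So $L$ preserves the polynomials in $z$, $M$ preserves the polynomials in
$1/z$, and each raises the degree by at most one.

\begin{lemma}\label{adj}
For all Laurent polynomials $p,q$ we have $(Lp,q)=(p,Mq)$. Equivalently,
\begin{equation}\label{mom}
  (k+1+a)w_{k+1}+[k(1+t)+\gamma]w_k+(k-1-b)t\,w_{k-1}=0,\qquad k\in\ZZ .
\end{equation}
\end{lemma}

\begin{proof}
Let $|t|=1$ and $\Re\mu,\Re\omega_1>-\frac12$, and put $u=\sigma w/z$. On each
of the two arcs in \eqref{wgt},
\begin{align*}
  \sigma u'/u&=-(a+1)\sigma/z+(2\omega_1+1)(1+tz)+(2\mu+1)t(1+z)\\
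             &=(b+1)tz-\gamma-(a+1)/z .
\end{align*}
Hence $(qLp-pMq)\,w/z=(upq)'$. This integrates to zero over each arc, since $u$
tends to zero at both ends. The expression $qLp-pMq$ depends only on $pq$, and
linearly, so the identity is equivalent to its cases $p=1$, $q=z^{-k}$. These
are \eqref{mom}. As the coefficients of \eqref{mom} are polynomials in $t$ and
the parameters, it persists under analytic continuation.
\end{proof}

From here on \eqref{mom} is the only property of the weight that is used.

\begin{lemma}\label{tri}
There are constants $c_n$ such that, for $n\ge0$,
\begin{align}
  LP_n&=(n+1+b)t\,P_{n+1}+c_nP_n+(n+a)v_nP_{n-1},\label{LP}\\
  MQ_n&=(n+1+a)Q_{n+1}+c_nQ_n+(n+b)t\,v_nQ_{n-1}.\label{MQ}
\end{align}
\end{lemma}

\begin{proof}
Let $e_{nk}=(LP_n,Q_k)=(P_n,MQ_k)$, so that $LP_n=\sum_ke_{nk}P_k/h_k$ and
$MQ_n=\sum_ke_{kn}Q_k/h_k$. By \eqref{mono}, the first expression for $e_{nk}$
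is zero for $k>n+1$ and is $(n+1+b)t\,h_{n+1}$ for $k=n+1$. The second is zero
for $k<n-1$ and is $(n+a)h_n$ for $k=n-1$. Now put $c_n=e_{nn}/h_n$ and use
$h_n/h_{n-1}=v_n$.
\end{proof}

Following \cite{FW}, when $r_n\ne0$ we define
\begin{equation}\label{fdef}
  f_n=\frac1{1-t}\Big[t\lambda_n-n-(n+1+b)t\,v_n\frac{r_{n+1}}{r_n}\Big].
\end{equation}

\begin{lemma}\label{three}
Let $r_n\ne0$. Then, with $n\ge1$ in the last line,
\begin{align}
  (t-1)f_n&=c_n-nt+(n+1+b)t\,\frac{r_{n+1}}{r_n}\label{fA}\\
          &=\bar\lambda_n-nt-(n-1+a)v_n\frac{r_{n-1}}{r_n}\label{fB}\\
          &=n-1-t+\gamma-c_{n-1}-(n-1+a)\frac{r_{n-1}}{r_n}.\label{fC}
\end{align}
\end{lemma}

\begin{proof}
The coefficient of $z^n$ in \eqref{LP} and that of $z^{-n}$ in \eqref{MQ} give
\begin{equation}\label{cn}
\begin{split}
  c_n&=n(1+t)+(n+b)t\lambda_n-(n+1+b)t\lambda_{n+1}\\
     &=n(1+t)+\gamma+(n+a)\bar\lambda_n-(n+1+a)\bar\lambda_{n+1}.
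\end{split}
\end{equation}
By \eqref{lam} these can be written
\begin{align*}
  c_n&=n(1+t)-t\lambda_n-(n+1+b)t\,r_{n+1}\bar r_n,\\
  c_{n-1}&=(n-1)(1+t)+\gamma-\bar\lambda_n-(n-1+a)r_{n-1}\bar r_n .
\end{align*}
Since $1/r_n-\bar r_n=v_n/r_n$, the first of these is \eqref{fA}, and the second
says that the right sides of \eqref{fB} and \eqref{fC} agree. By \eqref{der0},
the constant term of \eqref{LP} reads
\[
  v_nr_{n-1}+r_n\bar\lambda_n=(n+1+b)t\,r_{n+1}+c_nr_n+(n+a)v_nr_{n-1},
\]
which says that the right sides of \eqref{fA} and \eqref{fB} agree.
\end{proof}

The second \dPV{} system will come from the first by the substitution
$z\mapsto1/(tz)$, a rescaled form of the involution used in \cite{AvM}.

\begin{lemma}\label{sym}
An identity among $r_n,\bar r_n,\lambda_n,\bar\lambda_n$ that holds for all
parameters and all solutions of \eqref{mom} remains true under the replacements
\begin{equation}\label{inv}
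  \mu\leftrightarrow\omega_1,\quad a\leftrightarrow b,\quad
  r_n\mapsto t^{-n}\bar r_n,\quad \bar r_n\mapsto t^nr_n,\quad
  t\lambda_n\leftrightarrow\bar\lambda_n ,
\end{equation}
which leave $t$ and $v_n$ fixed.
\end{lemma}

\begin{proof}
The change $\mu\leftrightarrow\omega_1$, $\omega_2\mapsto-\omega_2$ exchanges $a$
and $b$, and by \eqref{gam} it sends $\gamma$ to $-\gamma$. Replacing $k$ by $-k$
in \eqref{mom} shows that the sequence $t^kw_{-k}$ solves \eqref{mom} with the
new parameters. This sequence has the same determinants $I_n$, and its bilinear
form is the old one composed with $z\mapsto1/(tz)$. So $P_n$ is replaced by
$t^{-n}Q_n(1/(tz))$ and $Q_n$ by $t^nP_n(1/(tz))$, which gives \eqref{inv}.
\end{proof}

\subsection{The recurrences of Adler and van Moerbeke}

Before turning to \dPV{} we note that Lemma 3.2 and Corollary 3.2 of \cite{FW},
which are identified there with the recurrences of \cite{AvM}, are already at
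hand. They are not needed later. Put
\begin{align*}
  S_n&=\frac{v_n}{r_n}\big[(n+1+b)t\,r_{n+1}+(n-1+a)r_{n-1}\big],\\
  \bar S_n&=\frac{v_n}{\bar r_n}
       \big[(n+1+a)\bar r_{n+1}+(n-1+b)t\,\bar r_{n-1}\big].
\end{align*}

\begin{corollary}
For $N\ge1$,
\begin{multline}\label{AvM1}
  (N+1+b)t\,r_{N+1}\bar r_N-(N-1+b)t\,r_N\bar r_{N-1}\\
  =(N+1+a)\bar r_{N+1}r_N-(N-1+a)\bar r_Nr_{N-1},
\end{multline}
and, whenever the terms are defined,
\begin{equation}\label{AvM2}
  S_N-\bar S_{N-1}=\bar S_N-S_{N-1}=t\,r_N\bar r_{N-1}+\bar r_Nr_{N-1}-t-1 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{cn} and \eqref{lam}, each side of \eqref{AvM1} equals
$c_{N-1}-c_N+1+t$. Comparing \eqref{fdef} with \eqref{fB} gives
$S_n=t\lambda_n+\bar\lambda_n-n(1+t)$, a relation due to Magnus \cite{Ma}. By
Lemma~\ref{sym}, $\bar S_n$ has the same value. Now \eqref{lam} gives
\eqref{AvM2}.
\end{proof}

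\subsection{Derivation of the two \dPV{} systems}

Besides $f_N$, given by \eqref{fdef}, the variables of \cite{FW} are
\begin{align}
  g_N&=t\,\frac{N-1+a+(N+b)\,r_N/r_{N-1}}{N-1+a+(N+b)t\,r_N/r_{N-1}},
  \label{gdef}\\
  \bar g_N&=\frac{N-1+b+(N+a)t^{-1}\bar r_N/\bar r_{N-1}}
                 {N-1+b+(N+a)\,\bar r_N/\bar r_{N-1}},
  \label{gbdef}\\
  \bar f_N&=\frac1{1-t}\Big[-t\lambda_N+Nt
        +(N-1+b)t\,v_N\frac{\bar r_{N-1}}{\bar r_N}\Big].
  \label{fbdef}
\end{align}

\begin{proposition}[{Forrester and Witte \cite[Proposition 3.4]{FW}}]\label{main}
Let $\{w_k\}$ be the moments of the weight \eqref{wgt}, or any other solution of
\eqref{mom}, with $t\ne0,1$ and all $I_n\neq0$. Then for $N\ge1$
\begin{align}
  g_{N+1}g_N&=t\,\frac{(f_N+N)(f_N+N+2\mu)}{f_N(f_N-2\omega_1)},\label{G}\\
  f_N+f_{N-1}&=2\omega_1+\frac{N-1+\mu+\omega}{g_N-1}
      +\frac{(N+\mu+\bar\omega)t}{g_N-t},\label{F}
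\end{align}
and
\begin{align}
  \bar g_{N+1}\bar g_N&=t^{-1}\frac{(\bar f_N+N)(\bar f_N+N+2\omega_1)}
                                   {\bar f_N(\bar f_N-2\mu)},\label{Gb}\\
  \bar f_N+\bar f_{N-1}&=2\mu+\frac{N+\mu+\omega}{\bar g_N-1}
      +\frac{(N-1+\mu+\bar\omega)t^{-1}}{\bar g_N-t^{-1}}.\label{Fb}
\end{align}
Each equation holds whenever its terms are defined. The initial values are
$f_0=\bar f_0=0$ and
\[
  g_1=t\,\frac{\mu+\omega+(1+\mu+\bar\omega)r_1}
              {\mu+\omega+(1+\mu+\bar\omega)tr_1},\qquad
  \bar g_1=\frac{\mu+\bar\omega+(1+\mu+\omega)t^{-1}\bar r_1}
                {\mu+\bar\omega+(1+\mu+\omega)\bar r_1}.
\]
\end{proposition}

\begin{proof}
The initial values follow from $r_0=\bar r_0=1$ and $\lambda_0=v_0=0$. In terms
of
\[
  A_N(z)=(N-1+a)r_{N-1}-(N+b)t\,r_Nz,
\]
the definition \eqref{gdef} reads $g_N=tA_N(-1/t)/A_N(-1)$, and so
\begin{equation}\label{gs}
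  g_N-1=\frac{(t-1)(N-1+a)r_{N-1}}{A_N(-1)},\qquad
  g_N-t=-\frac{(t-1)(N+b)t\,r_N}{A_N(-1)} .
\end{equation}

\emph{The additive equation.} Add \eqref{fA} with $n=N-1$ to \eqref{fC} with
$n=N$. The constant $c_{N-1}$ cancels, and the first form of $\gamma$ in
\eqref{gam} leaves
\begin{equation}\label{Fclear}
  (t-1)(f_N+f_{N-1}-2\omega_1)=\frac{A_N(-1)}{r_{N-1}}-\frac{A_N(-1)}{r_N}.
\end{equation}
By \eqref{gs} this is \eqref{F}.

\emph{The multiplicative equation.} Let $\zeta$ be $-1$ or $-1/t$, and write
$p_n=P_n(\zeta)$. Since $\sigma(\zeta)=0$, the relations \eqref{LP} and
\eqref{ttr} become
\begin{align}
  (n+1+b)t\,p_{n+1}+[c_n-(b+1)t\zeta]\,p_n+(n+a)v_np_{n-1}&=0,\label{R1}\\
  r_np_{n+1}-(r_{n+1}+r_n\zeta)\,p_n+r_{n+1}\zeta v_np_{n-1}&=0.\label{R2}
\end{align}
For $n=N$, subtract $(N+1+b)t$ times \eqref{R2} from $r_N$ times \eqref{R1};
this removes $p_{N+1}$. For $n=N-1$, subtract $N-1+a$ times \eqref{R2} from
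$r_N\zeta$ times \eqref{R1}; this removes $p_{N-2}$. Substituting for $c_N$ from
\eqref{fA} and for $c_{N-1}$ from \eqref{fC}, we obtain
\begin{equation}\label{sys}
  \begin{pmatrix}
     r_NX(\zeta)& v_NA_{N+1}(\zeta)\\
     -A_N(\zeta)& r_NY(\zeta)
  \end{pmatrix}
  \begin{pmatrix}p_N\\ p_{N-1}\end{pmatrix}=0,
\end{equation}
where
\begin{align*}
  X(\zeta)&=(t-1)f_N+Nt(1+\zeta),\\
  Y(\zeta)&=N-1+a+[N-1-t+\gamma-(t-1)f_N]\zeta-(b+1)t\zeta^2 .
\end{align*}
Using the first form of $\gamma$ at $\zeta=-1$ and the second at $\zeta=-1/t$,
\begin{align*}
  X(-1)&=(t-1)f_N, & Y(-1)&=(t-1)(f_N-2\omega_1),\\
  X(-1/t)&=(t-1)(f_N+N), & tY(-1/t)&=(t-1)(f_N+N+2\mu).
\end{align*}
We have $r_N\ne0$ because $f_N$ is defined, so by Lemma~\ref{szego} the vector
in \eqref{sys} is not zero. The determinant therefore vanishes at both points:
\begin{align}
  (t-1)^2r_N^2\,f_N(f_N-2\omega_1)&=-v_NA_N(-1)A_{N+1}(-1),\label{D1}\\
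  (t-1)^2r_N^2\,(f_N+N)(f_N+N+2\mu)&=-t\,v_NA_N(-1/t)A_{N+1}(-1/t).\label{D2}
\end{align}
Dividing \eqref{D2} by \eqref{D1} gives \eqref{G}.

\emph{The second system.} The replacements \eqref{inv} send $g_N$ to
$t\bar g_N$. They send $f_N$, written in the form \eqref{fB}, to $\bar f_N$.
Lemma~\ref{sym} thus turns \eqref{G} and \eqref{F} into \eqref{Gb} and
\eqref{Fb}.
\end{proof}

The pair \eqref{G}, \eqref{F} is \eqref{dPV} with
\[
  (\alpha_0,\alpha_1,\alpha_2,\alpha_3,\alpha_4)
  =(-2\mu,\;N-1+a,\;1-N,\;-2\omega_1,\;N+b).
\]
The pair \eqref{Gb}, \eqref{Fb} is \eqref{dPV} with $t^{-1}$ in place of $t$ and
parameters $(-2\omega_1,N+a,1-N,-2\mu,N-1+b)$. The average itself can be
recovered from the first system alone.

\begin{corollary}\label{tau}
For $N\ge1$, whenever $f_N$, $g_N$ and $g_{N+1}$ are defined,
\[
  t(N+a)(N+b)\frac{I_{N+1}I_{N-1}}{I_N^2}
  =f_N(f_N-2\omega_1)(g_N-t)(g_{N+1}-1).
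\]
\end{corollary}

\begin{proof}
By \eqref{gs} and \eqref{D1} the right side is $t(N+a)(N+b)v_N$, and
$v_N=h_N/h_{N-1}=I_{N+1}I_{N-1}/I_N^2$.
\end{proof}

\begin{remark}
Equations \eqref{D1} and \eqref{D2} are, in factorised form, the bilinear
identities that \cite{FW} imports from \cite{FWbi}. Here they express only that
two consecutive polynomials cannot vanish together.
\end{remark}

\begin{remark}
The derivation of \eqref{Fclear}, \eqref{D1} and \eqref{D2} involves no division
by $\mu$, $\omega_1$, $n+a$ or $n+b$, so no values of the exponents need
separate treatment. In particular \eqref{Fclear} takes the place of \eqref{F}
when $N-1+a$ or $N+b$ vanishes and a term of \eqref{F} becomes $0/0$. The
parameter $\xi$ does not occur in \eqref{mom}, which explains why it enters
only through the initial values.
\end{remark}

\section{Applications to Random Matrices and the Ising Model}

Both examples below are treated in \cite[Section 5]{FW} by recurrences for the
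reflection coefficients. We record the schemes that Proposition~\ref{main} and
Corollary~\ref{tau} give for them. Each is valid as long as its terms are
defined.

\subsection{Gap probabilities}

For $\mu=\omega_1=\omega_2=0$, the coefficient of $(1-\xi)^k$ in $I_N$ is the
probability that a Haar distributed matrix in $U(N)$ has exactly $k$ eigenvalues
in a given arc of length $\phi$. With $t=e^{i\phi}$ we have
\begin{gather*}
  g_{N+1}g_N=t\,\frac{(f_N+N)^2}{f_N^2},\qquad
  f_{N+1}+f_N=\frac{N}{g_{N+1}-1}+\frac{(N+1)t}{g_{N+1}-t},\\
  \frac{I_{N+1}I_{N-1}}{I_N^2}=\frac{f_N^2(g_N-t)(g_{N+1}-1)}{tN^2}
\end{gather*}
for $N\ge1$. Direct integration gives $r_1=i\xi(1-t^{-1})/(2\pi-\xi\phi)$, and
\eqref{Fclear} gives $(t-1)f_1=t(r_1-1)$. The scheme therefore starts from
\[
  I_0=1,\qquad I_1=1-\frac{\xi\phi}{2\pi},\qquad g_1=1,\qquad
  f_1=\frac{i\xi}{2\pi-\xi\phi}-\frac{t}{t-1}.
\]
A different \dPV{} scheme for this quantity was given in \cite{FWdp}.

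\subsection{Diagonal Ising correlations}

Consider the square lattice Ising model with couplings $K_1,K_2$ in its low
temperature phase, where $t=(\sinh2K_1\sinh2K_2)^{-2}<1$. The correlation of
the spins at $(0,0)$ and $(N,N)$ is $I_N$ for the weight
$(1+1/z)^{-1/2}(1+tz)^{1/2}$ \cite{MW,FWtau}. The integration by parts of
Lemma~\ref{adj}, now over a single arc, gives \eqref{mom} with
$b=2\mu=\frac12$ and $a=2\omega_1=-\frac12$. Hence for $N\ge1$
\begin{gather*}
  g_{N+1}g_N=t\,\frac{(f_N+N)(f_N+N+\frac12)}{f_N(f_N+\frac12)},\\
  f_N+f_{N-1}=-\frac12+\frac{N-\frac32}{g_N-1}+\frac{(N+\frac12)t}{g_N-t},\\
  \frac{I_{N+1}I_{N-1}}{I_N^2}
   =\frac{f_N(f_N+\frac12)(g_N-t)(g_{N+1}-1)}{t(N^2-\frac14)} .
\end{gather*}
The binomial theorem gives $w_0={}_2F_1(-\frac12,\frac12;1;t)$ and
$w_{-1}=-\frac12\,{}_2F_1(-\frac12,\frac32;2;t)$, and the scheme starts from
\[
  I_0=1,\qquad I_1=w_0,\qquad f_0=0,\qquad
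  g_1=t\,\frac{w_0+3w_{-1}}{w_0+3tw_{-1}} .
\]

\begin{thebibliography}{99}

\bibitem{AFNM}
M.~Adler, P.~J. Forrester, T.~Nagao, and P.~van Moerbeke, \emph{Classical skew
orthogonal polynomials and random matrices}, J. Statist. Phys. \textbf{99}
(2000), 141--170.

\bibitem{AvM}
M.~Adler and P.~van Moerbeke, \emph{Recursion relations for unitary integrals,
combinatorics and the Toeplitz lattice}, Comm. Math. Phys. \textbf{237} (2003),
397--440.

\bibitem{Ba}
G.~Baxter, \emph{Polynomials defined by a difference system}, J. Math. Anal.
Appl. \textbf{2} (1961), 223--263.

\bibitem{Bo}
A.~Borodin, \emph{Discrete gap probabilities and discrete Painlev\'e
equations}, Duke Math. J. \textbf{117} (2003), 489--542.

\bibitem{BRS1}
C.~F. Bracciali, K.~S. Rampazzi, and L.~L. Silva Ribeiro, \emph{On
semi-classical weight functions on the unit circle}, 2023, arXiv:2303.16182.

\bibitem{BRS2}
C.~F. Bracciali, K.~S. Rampazzi, and L.~L. Silva Ribeiro, \emph{Differential
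equations for a class of semiclassical orthogonal polynomials on the unit
circle}, 2025, arXiv:2506.03432.

\bibitem{FWdp}
P.~J. Forrester and N.~S. Witte, \emph{Discrete Painlev\'e equations and random
matrix averages}, Nonlinearity \textbf{16} (2003), 1919--1944.

\bibitem{FWtau}
P.~J. Forrester and N.~S. Witte, \emph{Application of the $\tau$-function
theory of Painlev\'e equations to random matrices: PVI, the JUE, CyUE, cJUE and
scaled limits}, Nagoya Math. J. \textbf{174} (2004), 29--114.

\bibitem{FW}
P.~J. Forrester and N.~S. Witte, \emph{Discrete Painlev\'e equations for a
class of ${\rm P}_{\rm VI}$ $\tau$-functions given as $U(N)$ averages}, 2004,
arXiv:math-ph/0412065.

\bibitem{FWbi}
P.~J. Forrester and N.~S. Witte, \emph{Bi-orthogonal polynomials on the unit
circle, regular semi-classical weights and integrable systems}, Constr. Approx.
\textbf{24} (2006), 201--237.

\bibitem{Fr}
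G.~Freud, \emph{On the coefficients in the recursion formulae of orthogonal
polynomials}, Proc. Roy. Irish Acad. Sect. A \textbf{76} (1976), 1--6.

\bibitem{IW}
M.~E.~H. Ismail and N.~S. Witte, \emph{Discriminants and functional equations
for polynomials orthogonal on the unit circle}, J. Approx. Theory \textbf{110}
(2001), 200--228.

\bibitem{Ma}
A.~P. Magnus, \emph{Semi-classical orthogonal polynomials on the unit circle},
lecture notes MAPA 3072A, Universit\'e Catholique de Louvain, 1999--2000,
revised 2013.

\bibitem{MW}
B.~McCoy and T.~T. Wu, \emph{The Two-Dimensional Ising Model}, Harvard
University Press, 1973.

\bibitem{Na}
H.~Nagao, \emph{The Pad\'e interpolation method applied to additive difference
Painlev\'e equations}, 2017, arXiv:1706.10101.

\bibitem{Sz}
G.~Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq.
Publ., vol.~23, 1975.

\bibitem{Wi}
N.~S. Witte, \emph{Bi-orthogonal systems on the unit circle, regular
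semi-classical weights and the discrete Garnier equations}, 2008,
arXiv:0811.2605.

\bibitem{Ya}
Y.~Yamada, \emph{Pad\'e method to Painlev\'e equations}, Funkcial. Ekvac.
\textbf{52} (2009), 83--92.

\end{thebibliography}

\end{document}
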